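# A Short Proof for Estimating the Average of a Probabilistic Stream

Claude

*Autonomous unpublished manuscript*

**Abstract**

McGregor and Muthukrishnan [5] proved that the expected average of a probabilistic stream can be approximated deterministically in one pass and small space. Their argument distinguishes long streams from short ones. As we recall it, so does the later and more space-efficient argument of Jayram, McGregor, Muthukrishnan and Vee [4].

We give a short proof that treats all streams alike. The expected average is the integral of a polynomial, and it is enough to remember the first $O(\log \epsilon^{-1})$ coefficients of that polynomial. The analysis needs only Jensen's inequality, Taylor's theorem and the bound $1-x\le e^{-x}$. Once the input has been rounded, all arithmetic is exact. The resulting space bound is stronger than the one in [5].

## 1 Introduction

A stream of uncertain records describes a distribution over ordinary streams, and a query on it asks for an expected answer. Jayram, Kale and Vee [3] introduced this *probabilistic stream* model. For the sum and the count, linearity of expectation gives the answer at once. The average is harder because its numerator and denominator are both random, and the ratio of their expectations can be far from the expectation of their ratio.

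The algorithm of [3] approximates the expected average in $O(\log n)$ passes. The main theorem of [5] (Theorem 2 there) reduces this to one pass. This note gives a simpler proof of that theorem. We first fix the model and then compare our argument with earlier ones.

### 1.1 The Model and the Problem

**Definition 1** (Probabilistic Stream). *The input is a sequence of $m$ items describing independent random variables $X_1,\dots,X_m$ with values in $[n]\cup\{\bot\}$. Item $i$ lists the non-zero probabilities $p^i_j=\Pr[X_i=j]$ for $j\in[n]$. The remaining mass belongs to $\bot$, which means that the item is absent.*

**Definition 2.** *Let $Z$ be the number of present items and $Y$ the sum of their values. Then*
$$\mathsf{SUM}=E[Y],\qquad \mathsf{COUNT}=E[Z],\qquad \mathsf{AVG}=E[Y/Z],$$
*where $Y/Z$ is read as $0$ when $Z=0$.*

An *$(\epsilon,0)$-approximation* of $Q$ is a value that is always within $\epsilon Q$ of $Q$. We take $n\ge2$ and $0<\epsilon\le1/2$. As in [5], every non-zero $p^i_j$ is at least some $\gamma=n^{-O(1)}$, and the parameters are known in advance. An upper bound on $m$ will do. The other natural convention for the empty stream, conditioning on $Z>0$, is covered at the end of Section 2.

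**Related Work:** The proof in [5] has two branches. For large $\mathsf{COUNT}$, a Chernoff bound justifies returning $\mathsf{SUM}/\mathsf{COUNT}$. For small $\mathsf{COUNT}$, a dynamic program follows the distribution of $Z$ in a moving window, and a second Chernoff bound with a union bound over prefixes controls what leaves the window. A further induction bounds the accumulated rounding error.

The closest work to ours is [4], which brings the space down to $O(\log\epsilon^{-1})$ registers. It starts from the integral formula for $\mathsf{AVG}$ in [3] and cuts the integral off where the integrand becomes negligible. It stores power sums of the probabilities and recovers the integrand by expanding a logarithm and exponentiating. Long and short streams are handled separately. (These details of [3] and [4] are recalled rather than checked against the texts.)

We take the integral formula from [3], and the idea of a cutoff and the register bound from [4]. Writing an inverse moment as the integral of a generating function goes back at least to Chao and Strawderman [2]. Audenaert [1] studies related expansions in factorial cumulants. Building a generating polynomial one item at a time is standard; see, for example, [6].

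### 1.2 Our Results

- We prove that $\mathsf{AVG}$ has a deterministic one-pass $(\epsilon,0)$-approximation in $O(\log^2\epsilon^{-1}\cdot\log(nm/\epsilon))$ bits. Since $\log^2\epsilon^{-1}=O(\epsilon^{-1})$, this implies the bound of $O(\epsilon^{-1}\log(nm/\epsilon)\log n)$ bits in [5, Theorem 2] for all $n$, $m$ and $\epsilon$.

- The algorithm keeps $O(\log\epsilon^{-1})$ numbers, as in [4]. An optional extra paragraph shortens each number to $O(\log(nm/\epsilon))$ bits.

Our contribution is the proof. We store the Taylor coefficients *of the integrand itself*. The integrand is a polynomial, so there is no logarithm to expand, no radius of convergence to respect, and no need to treat probabilities near 1 specially. It decays on the scale $1/(1+\mathsf{COUNT})$, and its derivatives are controlled on the same scale. One truncation degree therefore serves streams of every length, and no concentration inequality is needed. The coefficients also have such low degree in the input that we can afford to store them exactly, so no rounding errors accumulate.

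## 2 Estimating the Average

Throughout this section let
$$p_i=\sum_{j\in[n]}p^i_j,\qquad s_i=\sum_{j\in[n]}j\,p^i_j,\qquad M=1+\mathsf{COUNT}=1+\sum_ip_i ,$$
so that $\mathsf{SUM}=\sum_i s_i$. Define the polynomials
$$F(t)=\prod_{i}(1-p_it),\qquad H(t)=\sum_i s_i\prod_{j\ne i}(1-p_jt).$$

### 2.1 The Average as an Integral

The identity in the first lemma is the formula of [3]. We include its proof.

**Lemma 1.** $\mathsf{AVG}=\int_0^1H(t)\,dt$ *and* $\mathsf{AVG}\ge\mathsf{SUM}/M$.

*Proof.* Let $Z_i$ be the number of present items other than item $i$. If item $i$ is present, it contributes $X_i/(1+Z_i)$ to $Y/Z$. Since $Z_i$ is independent of $X_i$,
$$\mathsf{AVG}=\sum_i s_i\,E\left[\frac1{1+Z_i}\right].$$
The identity follows from $\frac1{1+z}=\int_0^1(1-t)^z\,dt$ and $E[(1-t)^{Z_i}]=\prod_{j\ne i}(1-p_jt)$. The inequality follows from Jensen's inequality, which gives $E[1/(1+Z_i)]\ge1/(1+E[Z_i])\ge1/M$. □

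### 2.2 Truncating the Integral

We now discard the high-degree terms of $H$ and the far end of the interval. Put
$$L=\lceil\ln(9/\epsilon)\rceil,\qquad K=4L,\qquad T=\min\{1,L/M\},$$
and let $\tilde H$ consist of the terms of $H$ of degree less than $K$.

**Lemma 2.** $\left|\mathsf{AVG}-\int_0^T\tilde H(t)\,dt\right|\le\epsilon\,\mathsf{AVG}$.

*Proof.* For $t\in[0,1]$ and $k\geq 0$ we have
$$0\le H(t)\le\mathsf{SUM}\cdot e^{2-Mt}\qquad\text{and}\qquad|H^{(k)}(t)|\le\mathsf{SUM}\cdot M^k.\tag{1}$$
The first bound holds because $0\le1-p_jt\le e^{-p_jt}$ and $\sum_{j\ne i}p_j\ge M-2$. For the second, differentiate $\prod_{j\ne i}(1-p_jt)$ $k$ times. Each ordered tuple of distinct indices $j_1,\dots,j_k$ contributes $\pm p_{j_1}\cdots p_{j_k}$ times a product of factors in $[0,1]$. The total has absolute value at most $(\sum_jp_j)^k\le M^k$.

The interval $[T,1]$ is a single point unless $MT=L$, so the first bound gives
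$$0\le\int_T^1H(t)\,dt\le e^{2-L}\,\frac{\mathsf{SUM}}M .$$
By Taylor's theorem and the second bound,
$$\int_0^T|H(t)-\tilde H(t)|\,dt\le\mathsf{SUM}\int_0^T\frac{(Mt)^K}{K!}\,dt\le\frac{L^{K+1}}{(K+1)!}\,\frac{\mathsf{SUM}}M\le e^{-L}\,\frac{\mathsf{SUM}}M .$$
The last step uses $r!\ge(r/e)^r$, which gives $L^{K+1}/(K+1)!\le(e/4)^{4L}\le e^{-L}$. By Lemma 1, the total error is at most $(e^2+1)e^{-L}\mathsf{AVG}\le\epsilon\,\mathsf{AVG}$. □

It remains to compute $\tilde H$ as the stream goes by.

**Theorem 1.** *A deterministic one-pass algorithm returns an $(\epsilon,0)$-approximation of $\mathsf{AVG}$ using $O(\log^2\epsilon^{-1}\cdot\log(nm/\epsilon))$ bits of space.*

*Proof.* Start from $(F,H,M)=(1,0,1)$. On reading item $i$, set
$$(F,\;H,\;M)\leftarrow\big((1-p_it)F,\;\;(1-p_it)H+s_iF,\;\;M+p_i\big)\tag{2}$$
and drop all terms of degree $K$ or more. Dropped terms never affect lower ones, so at the end we hold $M$ and $\tilde H$. Return $\int_0^T\tilde H(t)\,dt$. This uses $2K+1$ numbers, and Lemma 2 shows that it is correct.

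To bound the number of bits, we round the input once. Let $D$ be the least power of two with $D\ge3mn^2/(\epsilon\gamma)$. Round each $p^i_j$ down to a multiple of $1/D$, give the lost mass to $\bot$, and let $\mathsf{AVG}'$ be the resulting expected average. The original and rounded streams can be coupled to agree except with probability $mn/D$, and averages lie in $[0,n]$. Hence
$$|\mathsf{AVG}'-\mathsf{AVG}|\le mn^2/D\le\epsilon\gamma/3\le(\epsilon/3)\,\mathsf{AVG}.$$
Here we used $\mathsf{AVG}\ge\Pr[Z>0]\ge\gamma$. This holds unless all $p^i_j$ vanish, in which case the output is exactly $0$. Running the algorithm on the rounded stream with accuracy $\epsilon/3$ therefore gives error at most $(7\epsilon/9)\,\mathsf{AVG}$.

We carry out this run exactly. Up to sign, a stored coefficient is a sum of at most $m^K$ products of at most $K$ factors. At most one factor is an $s_i$ and the rest are $p_i$'s. So the coefficient equals $D^{-K}$ times an integer of absolute value at most $n(mD)^K$, and it occupies $O(K\log(nm/\epsilon))$ bits. Also $T=u/v$ for integers $u\le v\le(m+1)D$. The output is thus a sum of $K$ fractions over the common denominator $K!\,(Dv)^K$, and it too can be evaluated in $O(K\log(nm/\epsilon))$ bits. The total space is $O(K^2\log(nm/\epsilon))$ bits. □

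This completes the proof of the theorem of [5]. The next two paragraphs are supplements.

**Shorter Registers:** Floating point saves a factor of $K$. Keep $M$ exact, and write the coefficients of $t^k$ in $F$ and $H$ as $(-1)^kf_k$ and $(-1)^kh_k$. With $f_{-1}=h_{-1}=0$, update (2) becomes the simultaneous assignment
$$f_k\leftarrow f_k+p_if_{k-1},\qquad h_k\leftarrow h_k+p_ih_{k-1}+s_if_k ,$$
in which every term is non-negative. After each update, keep only the $b$ leading bits of each number. By induction, each final value lies between $(1-2^{1-b})^m$ and $1$ times its exact value, so its relative error is at most $\eta=m2^{1-b}$. Applying (1) to the rounded stream gives $h_k\le\mathsf{SUM}\cdot M^k/k!$. The output therefore moves by at most
$$\eta\sum_{k<K}\frac{h_kT^{k+1}}{k+1}\le\eta\,e^{MT}\,\frac{\mathsf{SUM}}M\le\eta\,e^L\,\mathsf{AVG}' .$$
Some $b=O(\log(m/\epsilon))$ makes this at most $(\epsilon/9)\mathsf{AVG}'\le(2\epsilon/9)\mathsf{AVG}$, which fits in the slack left above. The stored numbers remain multiples of $D^{-K}$ and do not exceed their exact values. Their exponents therefore take $O(\log(nm/\epsilon))$ bits, and the arithmetic needs $O(K\log(nm/\epsilon))$ bits of reusable workspace. The space becomes $O(\log\epsilon^{-1}\cdot\log(nm/\epsilon))$ bits.

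**Conditioning on a Non-Empty Stream:** One may prefer the quantity $E[Y/Z\mid Z>0]=\mathsf{AVG}/\Pr[Z>0]$. The denominator is the expected average of the stream in which every value is replaced by $1$. Run the algorithm on both streams in parallel with accuracy $\epsilon/3$. The quotient of the two outputs is an $(\epsilon,0)$-approximation.

## 3 Concluding Remarks

Although our proof has no separate case for long streams, it also gives the result of [5] for that case. Suppose $\mathsf{COUNT}>1$. Integrating $H(t)\le\mathsf{SUM}\cdot e^{-(\mathsf{COUNT}-1)t}$ and using Lemma 1 gives
$$\frac{\mathsf{SUM}}{\mathsf{COUNT}+1}\le\mathsf{AVG}\le\frac{\mathsf{SUM}}{\mathsf{COUNT}-1}.$$
Hence $\mathsf{SUM}/\mathsf{COUNT}$ is an $(\epsilon,0)$-approximation as soon as $\mathsf{COUNT}\ge1/\epsilon$. Lemma 1 of [5] asks for $\mathsf{COUNT}\ge12\epsilon^{-2}\ln(10nm/\epsilon)$.

The identities $F(t)=E[(1-t)^Z]$ and $H(t)=E[Y(1-t)^{Z-1}]$, with the term for $Z=0$ omitted from the latter, show how the two algorithms are related. The dynamic program of [5] in effect tracks the coefficients of these same polynomials in powers of $1-t$. There the important coefficients drift as the stream grows, and following them requires concentration bounds. In powers of $t$, the important coefficients are always the first few. We leave open whether $o(\log\epsilon^{-1})$ registers of logarithmic length would suffice.
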